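\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Qlbar}{\overline{\mathbb Q}_l}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\calG}{\mathcal G}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
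\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Rank 2 Local Systems of Maximal Variation and Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X/\Fq$ be a smooth projective variety of dimension $d\geq2$, and let $L$ be an irreducible rank 2 local system on $X$ with cyclotomic determinant and infinite geometric monodromy. Krishnamoorthy and P\'al conjectured that $L$ comes from a family of abelian varieties. We prove this when exactly $d$ crystalline companions of $L$ are not isoclinic, and these come from Barsotti--Tate groups of height 2 whose Hasse invariants cut out an ample divisor with smooth, transversal components. The theorem applies to varieties that are not dominated by any smooth proper variety lifting to characteristic $0$. We construct Hecke correspondences on curves in $X$ from divisors on moduli of shtukas, and use them to prove that $X$ has algebraic partial Frobenius correspondences.
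\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that a rank 2 local system which varies maximally on a projective variety over a finite field comes from abelian varieties, provided its supersingular loci are in general position.

Let $X/\Fq$ be a smooth projective variety. Let $L$ be an irreducible lisse $\Qlbar$-sheaf of rank 2 on $X$, with determinant $\Qlbar(-1)$ and infinite geometric monodromy. Its Frobenius traces generate a totally real number field $E$. An embedding $\sigma\colon E\to\Qpbar$ is \emph{isoclinic} if, at every closed point, $\sigma$ carries the Frobenius polynomial to one whose two roots have the same valuation.

\begin{defn}\label{def:transversal}
We call $L$ \emph{transversal} if the following hold.
\begin{itemize}
\item There are exactly $d=\dim X$ non-isoclinic embeddings $\sigma_1,\dots,\sigma_d$.
\item The $\sigma_i$-companion of $L$ is the Dieudonn\'e isocrystal of a Barsotti--Tate group $\calG_i$ on $X$ of height 2 and dimension 1.
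\item The zero schemes $D_i$ of the Hasse invariants of the $\calG_i$ are smooth divisors that cross transversally, and $D_1+\dots+D_d$ is ample.
\end{itemize}
\end{defn}

\begin{thm*}[\ref{thm:main}]
Suppose that $\dim X\geq2$ and that $L$ is transversal.
\begin{itemize}
\item There are a dense open $U\subset X$ and an abelian scheme $\pi\colon A\to U$ such that $R^1\pi_*\Qlbar$ is the sum of the $l$-adic companions of $L|_U$, all with the same positive multiplicity.
\item Over $\overline{\mathbb F}_p$, a finite \'etale cover of $X$ has a finite map to a smooth projective variety $Z$ that lifts to the Witt vectors, and the adjoint local system of $L$ descends to $Z$.
\end{itemize}
\end{thm*}

The square of a Hasse divisor is numerically trivial, so $d$ such divisors can have ample sum only if $\dim X\leq d$. In this sense a transversal $L$ has maximal variation. The model for the theorem is the following result over $\CC$.

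\begin{thm}[Corlette--Simpson {\cite[Theorems 1, 2]{CS}}]\label{thm:CS}
Let $V$ be a Zariski dense $\mathrm{SL}_2(\CC)$-local system on a smooth complex projective variety. Suppose that $V$ does not projectively factor through an orbicurve. Then $V$ is rigid and integral, and all its Galois conjugates underlie polarized complex variations of Hodge structure. Moreover, $V$ is pulled back from a Shimura stack uniformized by a polydisk.
\end{thm}

Krishnamoorthy and P\'al proposed an analogue over finite fields.

\begin{conj}[Conjecture R2, {\cite[Conjecture 1.2]{KP1}}]\label{conj:R2}
On any smooth quasi-projective variety over $\Fq$, the first assertion of Theorem \ref{thm:main} holds for every irreducible lisse sheaf of rank 2 with determinant $\Qlbar(-1)$ and infinite geometric monodromy.
\end{conj}

Drinfeld proved this for curves when $L$ has infinite monodromy at some puncture \cite{Dr77}. The corresponding statement in higher dimension follows from \cite{KP2} and Kedlaya's crystalline companions \cite{Ked}. For projective $X$, the Lefschetz theorem of \cite{KP1} reduces the conjecture to a projective curve, where Drinfeld's construction is unavailable. Closest to our result is a criterion of Krishnamoorthy \cite{Kri}, which builds on work of Mochizuki \cite{Moc} and Xia \cite{Xia}. It recognizes a Shimura curve from an \emph{everywhere} versal Barsotti--Tate group and a \emph{given} \'etale correspondence without a core.

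In Theorem \ref{thm:main}, the groups $\calG_i$ are only generically versal, and neither a correspondence nor an abelian scheme is given. Nor can one lift $X$ and apply Theorem \ref{thm:CS}: Example \ref{ex:nonlift} gives transversal local systems on varieties that no liftable smooth proper variety dominates.

The idea of the proof is that $X$ should be a branched cover of a Shimura variety, and that one can recover the base of this cover from a single correspondence that moves the ramification divisor off itself (Theorem \ref{thm:descent}). We apply this twice. On a curve where all but one of the $\calG_i$ are supersingular, a suitable correspondence arises as a Noether--Lefschetz locus for Drinfeld's surfaces of shtukas. The resulting structure on these curves gives the correspondence on $X$ itself:

\begin{thm*}[\ref{thm:partial}]
Let $L$ be transversal. After enlarging $\Fq$, for any powers $Q_1,\dots,Q_d$ of $q$ there is a normal variety $T$ with finite surjective maps $p_1,p_2\colon T\to X_{\overline{\mathbb F}_p}$ such that
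\[
p_2^*\calG_j\cong p_1^*\calG_j^{(Q_j)}\qquad\text{for all }j.
\]
\end{thm*}

The quotient $Z$ that we obtain is everywhere versal. It therefore lifts, and Theorem \ref{thm:CS} applies to the lift.

\begin{rem}
We do not prove Conjecture \ref{conj:R2} in general. Our method needs $\dim X$ to equal the number of non-isoclinic embeddings, so it does not reach a general local system on a projective curve. It also needs the $\sigma_i$ to take values in $\QQ_p$. Transversality ensures that the curves mentioned above are smooth and are versal at their supersingular points, and we do not know how to remove it.
\end{rem}

The article is arranged as follows.
\begin{itemize}
\item Section \ref{sec:BT} collects facts on Barsotti--Tate groups and on the divisors $D_i$.
\item Section \ref{sec:hecke} constructs Hecke correspondences on curves.
\item Section \ref{sec:descent} shows how a correspondence removes ramification.
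\item Section \ref{sec:partial} algebraizes the partial Frobenius maps.
\item Section \ref{sec:main} proves Theorem \ref{thm:main} and gives examples.
\end{itemize}

\section{Notation and Conventions}

\begin{itemize}
\item We write $k=\overline{\mathbb F}_p$. Points of a variety over $k$ are closed points.
\item From now on $L$ is transversal and $d\geq2$. We often regard $X$ as a variety over $k$. We enlarge $\Fq$ when convenient, and assume that $q$ is a square. The field $E$ stays fixed.
\item A \emph{BT group} is a Barsotti--Tate group of height 2 and dimension 1. Its pullback by the $p^a$-th power Frobenius is $\calG^{(p^a)}$.
\item The Dieudonn\'e isocrystal of $\calG_i$ is $\calE_i$, and its Hodge bundle is $\omega_i$. Thus $D_i\sim(p-1)\omega_i$, and $\omega=\sum\omega_i$ is ample.
\item We write $\ad$ for trace-free endomorphisms, with their Lie bracket.
\item On curves, $l$-adic and crystalline companions exist and preserve irreducibility. On smooth varieties, semisimple lisse sheaves and semisimple overconvergent $F$-isocrystals are determined by their Frobenius polynomials. We use these results of L. Lafforgue and Abe \cite{Laf02,Abe} freely; see \cite[\S\S3--4]{KP1}.
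\end{itemize}

\section{Barsotti--Tate Groups and Hasse Divisors}\label{sec:BT}

\begin{fact}\label{fact:BT}
Let $\calG$ be a BT group.
\begin{enumerate}
\item Over an affine square-zero thickening with ideal $J$, on which $p$ is nilpotent, deformations of $\calG$ exist and have no automorphisms. They form a torsor under $\operatorname{Lie}\calG\otimes\operatorname{Lie}\calG^t\otimes J$ \cite[4.4]{Ill}.
\item Over $k$, the universal deformation ring in characteristic $p$ is $k[[u]]$. An automorphism of $\calG$ acts trivially on this ring if and only if it is a scalar. If $\calG$ is supersingular, the Hasse invariant generates $(u)$.
\item If $\calG$ is supersingular at every point of a reduced base, then $F^2/p$ is an isomorphism $\calG\cong\calG^{(p^2)}$.
\item Over a connected variety, a homomorphism of BT groups is determined by one fibre. Over a normal variety, homomorphisms extend from the generic point \cite{dJ98}. Over a smooth variety, the Dieudonn\'e functor is fully faithful \cite{dJ95}.
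\end{enumerate}
\end{fact}

\begin{lem}\label{lem:iso}
Let $\calG$ and $\calG'$ be BT groups on a normal variety over $k$ with function field $K$.
\begin{enumerate}
\item If they are isogenous, then one is isomorphic to a Frobenius twist of the other.
\item Suppose that their isocrystals have constant determinant, and that $\calG$ is generically ordinary and does not split over $K^{\mathrm{sep}}$. If they become isomorphic over a separable, possibly transcendental, extension of $K$, then they do so over a separable extension of degree at most 2.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Exchange the groups if necessary, and compose a quasi-isogeny with powers of $p$ and $F$. This gives a quasi-isogeny $\calG^{(p^a)}\to\calG'$ of height zero on each isoclinic part over $\overline K$. It is an isomorphism over $\overline K$, hence over $K$, hence everywhere.

(2) Over $K^{\mathrm{sep}}$ both groups are extensions of $\QQ_p/\ZZ_p$ by $\mu_{p^\infty}$. Their classes $\kappa,\kappa'$ lie in the torsion-free $\ZZ_p$-module $\varprojlim_n (K^{\mathrm{sep}})^\times/p^n$, and $\kappa\neq0$. A separable extension creates no new $p^n$-th roots, so the hypothesis gives $\kappa'\in\ZZ_p^\times\kappa$. Thus the groups are isomorphic over $K^{\mathrm{sep}}$, by an isomorphism that is unique up to $\ZZ_p^\times$. The Galois group acts on it by a character, and taking determinants shows that this character has trivial square.
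\end{proof}

By Fact \ref{fact:BT}(3), $\omega_i$ is torsion on $D_i$. Hence $\omega_i$ is nef, and every intersection number containing $\omega_i^2$ vanishes.

\begin{lem}\label{lem:large}
Let $W\to X$ be a non-constant map from a smooth projective curve. Then no $\calG_i$ is ordinary everywhere on $W$, and the geometric monodromy of $L|_W$ is Zariski dense in $\mathrm{SL}_2$. In particular, $\ad L|_W$ and $\ad\calE_i|_W$ are absolutely irreducible over every finite field of definition, and $\End(\calG_i|_{W_k})=\ZZ_p$.
\end{lem}

\begin{proof}
Suppose $L|_W$ were reducible over a finite field. Its constituents would be constant twists of characters of finite order, so every companion would have constant slopes. Then each $D_i$ would contain or miss the image of $W$, and $\omega$ would have degree zero on $W$. This contradicts ampleness.

An everywhere ordinary $\calG_i$ would make $\calE_i|_W$ reducible, and hence $L|_W$ too. The connected geometric monodromy group is semisimple \cite[1.3.9]{Del}. It is non-trivial, because the first paragraph applies to every finite cover of $W$.
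\end{proof}

A \emph{crossing point} is a point of $D_1\cap\dots\cap D_d$. Every component $\Delta$ of $D_i$ contains one, since
\[
0<\omega^{d-1}\cdot\Delta=(d-1)!\,\Delta\cdot\prod_{j\neq i}\omega_j.
\]
An \emph{axis of index $i$} is a connected component of $\bigcap_{j\neq i}D_j$ containing a crossing point. It is a smooth projective curve.

Let $Y$ be either $X$ or an axis of index $i$. Put $I=\{1,\dots,d\}$ in the first case and $I=\{i\}$ in the second. For a point $y$ of $Y$, or of a cover of $Y$, let $A_y=k[[u_i:i\in I]]$ be the universal deformation ring of $(\calG_{i,y})_{i\in I}$. Call $y\in Y$ \emph{versal} if $A_y\to\hO_{Y,y}$ is an isomorphism. Equivalently, the Kodaira--Spencer map is an isomorphism at $y$. Crossing points are versal, by transversality and Fact \ref{fact:BT}(2). The non-versal points therefore form a divisor $R_Y$, possibly empty.

\begin{lem}\label{lem:two}
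Let $R$ be a component of $R_X$. At least two of the numbers $n_i(R)=R\cdot\prod_{j\neq i}\omega_j$ are non-zero.
\end{lem}

\begin{proof}
As $R$ contains no crossing point, it lies in no $D_i$. It meets every $D_i$ by Lemma \ref{lem:large}, so $R\cdot\omega_i\cdot\omega^{d-2}>0$. Expanding this product, we find for each $i$ some $j\neq i$ with $n_j(R)\neq0$.
\end{proof}

Our groups will descend only up to scalars.

\begin{defn}
A \emph{twisted family} on a scheme or formal scheme consists of $d$-tuples of BT groups on the members of an \'etale cover, with identifications \'etale locally on the overlaps. These identifications are given, and are transitive, up to $(\ZZ_p^\times)^d$.
\end{defn}

Scalars extend to every deformation. Hence deformations and Kodaira--Spencer maps make sense for twisted families.

\begin{lem}\label{lem:universal}
Let $M$ be formally smooth of relative dimension $d$ over $W_n(k)$, with a twisted family whose Kodaira--Spencer map is an isomorphism. Let $S\subset S'$ be a nilpotent thickening over $W_n(k)$, and let $g\colon S\to M$ be a map. Every deformation to $S'$ of the pulled-back family is induced by a unique extension of $g$.
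\end{lem}

\begin{proof}
By uniqueness, the question is \'etale local, and we may assume that the thickening is square-zero. The extensions of $g$ and the deformations of the family form non-empty torsors. The Kodaira--Spencer map identifies the two groups that act on them.
\end{proof}

\section{Shtukas and Hecke Correspondences}\label{sec:hecke}

\begin{defn}
Let $Y$ be $X$ or an axis. A \emph{moving correspondence} on $Y$ is a normal variety $T/k$ with finite surjective maps $p_1,p_2\colon T\to Y$ such that
\begin{itemize}
\item for each $j\in\{1,\dots,d\}$ there is $a_j\geq0$ with $p_2^*\calG_j\cong p_1^*\calG_j^{(p^{a_j})}$, and
\item the divisors $p_1^{-1}(R_Y)$ and $p_2^{-1}(R_Y)$ have no common component.
\end{itemize}
\end{defn}

Fix an axis $C/\Fq$ of index $i$. The only embedding of $E$ that is non-isoclinic on $C$ is $\sigma_i$. Hence the traces of $L|_C$ generate all of $E$: otherwise a second embedding would agree with $\sigma_i$ on them. For an embedding $\sigma$ of $E$ into some $\overline{\QQ}_v$, where $v=p$ is allowed, let $L^\sigma$ be the companion of $L|_C$. Let $\Gamma_n\subset C\times C$ be the graph of the $q^n$-Frobenius.

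Let $\Sht\to C\times C$ be the stack of iterated $\mathrm{PGL}_2$-shtukas with two minuscule legs and no level structure. It is a smooth Deligne--Mumford stack of relative dimension 2, and its geometric generic fibre has finitely many components. We use the following description of its cohomology, which goes back to Drinfeld \cite{Dr88,Dr89}. See \cite[\S2]{LZ}, \cite{Xue1,Xue2} and \cite[\S7]{YZ}.

\begin{thm}\label{thm:drinfeld}
The degree 2 cohomology sheaf with compact support $\calH$ of $\Sht\to C\times C$, with coefficients $\Qlbar(1)$, is ind-lisse and carries an action of the spherical Hecke algebra. Let $\Pi$ be an everywhere unramified cuspidal representation, with $\mathrm{SL}_2$-local system $V$. Then the localization of $\calH$ at the Hecke eigenvalues of $\Pi$ is a direct summand, isomorphic to $V\boxtimes V$.
\end{thm}

We transfer this to a smooth projective family. The cycles in the next proof are those underlying the creation operators of V. Lafforgue \cite{Laf18}.

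\begin{prop}\label{prop:surface}
There are a dense open $U\subset C\times C$, a smooth projective family of surfaces $S\to U$, a relative correspondence $\theta$ on $S$ with rational coefficients, and a generator $a$ of $E$ with minimal polynomial $P$, such that the following hold.
\begin{enumerate}
\item For every $\sigma$, $l$-adic or $p$-adic, the generalized $\sigma(a)$-eigenspace of $\theta$ on $H^2(S/U)(1)$ is isomorphic to $\Hom(\pr_1^*L^\sigma,\pr_2^*L^\sigma)$.
\item If $\Gamma_n$ meets $U$, then the fibre over its generic point has a non-zero rational N\'eron--Severi class $\xi_n$ with $P(\theta)\xi_n=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi$ correspond to $L|_C(1/2)$, and let $\calH_\sigma$ be the summand of $\calH$ belonging to the conjugate $\sigma\Pi$. It is irreducible and has infinite geometric monodromy.

Over the diagonal, consider the shtukas whose second modification undoes the first. They form disjoint $(-2)$-curves $\mathbb P^1_{\mathcal V}$, modulo automorphisms, indexed by the $\mathrm{PGL}_2$-bundles $\mathcal V$ on $C$. The map $\phi\mapsto\sum\phi(\mathcal V)[\mathbb P^1_{\mathcal V}]$ is Hecke-equivariant. Apply it to a non-zero $\QQ$-valued cusp form in the sum of the conjugates of $\Pi$. Each eigencomponent of this form is real and non-zero. So the resulting cycle has class in $\bigoplus_\sigma\calH_\sigma$, and each component of the class has non-zero self-intersection. In particular, the intersection pairing on $\calH_\sigma$ is non-degenerate.

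The partial Frobenius maps of $\Sht$, combined with the exchange of distinct legs, give Hecke-equivariant universal homeomorphisms between the fibres over the generic points of the $\Gamma_n$. Thus each of these fibres carries a cycle with non-zero class in $\bigoplus\calH_\sigma$.

Choose a smooth quasi-projective dense open $S^\circ$ in the coarse space of the generic fibre of $\Sht$. After a Frobenius twist, which does not affect the discussion above, $S^\circ$ has a smooth projective compactification $S$. Let $N\subset H^2(S)(1)$ be the span of the geometric divisor classes. The quotient $H=H^2(S)(1)/N\cong N^\perp$ is the image of $H^2(S)(1)$ in the limit of the cohomology of the dense open subsets. It is also the image of $\calH$ in that limit. So $H$ is a finite-dimensional Hecke quotient of $\calH$.

The cokernel of $H^2_c(S^\circ)(1)\to\calH$ is controlled by the top cohomology of curves, so its constituents have finite monodromy. Hence $\calH_\sigma$ lies in the image. As its pairing is non-degenerate, $\calH_\sigma$ injects into $H^2(S^\circ)(1)$, and then into $H$.

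Choose a rational Hecke operator whose eigenvalue $a\neq0$ on $\Pi$ generates $E$, and whose eigenvalues on the systems in $H$ not conjugate to $\Pi$ are not conjugate to $a$. Let $\theta$ be its closure in $S\times S$, composed on both sides with the projector onto $N^\perp$. Spread everything out over an open $U$ on which the sheaves involved are lisse and commute with base change. Then (1) holds for the prime $l$ we have used. For (2), restrict the cycle over $\Gamma_n$ to $S^\circ$, take its closure in $S$, and project to $N^\perp$.

At closed points of $U$, the traces of $\theta^r\Fr^s$ on $H^2$ do not depend on the cohomology theory \cite{KM}. The crystalline $H^2$ is overconvergent \cite{Laz}. Therefore, for every $\sigma$, the two objects in (1) have the same Frobenius polynomials. The second is irreducible, so they are isomorphic.
\end{proof}

We will deform the classes $\xi_n$ using the variational Tate conjecture for divisors.

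\begin{thm}[Morrow {\cite[Theorem 3.5]{Mor}}, Lazda--P\'al {\cite[\S3]{LP}}]\label{thm:morrow}
Let $\mathcal S$ be smooth and projective over $k[[t]]$. An element of $\Pic(\mathcal S_k)_\QQ$ lifts to $\Pic(\mathcal S)_\QQ$ if its crystalline Chern class extends to a horizontal section of the relative crystalline cohomology over $W(k)[[t]][1/p]$.
\end{thm}

\begin{prop}\label{prop:hecke}
Every axis $C$ has a moving correspondence.
\end{prop}

\begin{proof}
We may assume that $R_C\neq\emptyset$. Call a point $z$ \emph{ordinary} if $\calG_i$ is ordinary at $z$. All points of $R_C$ are ordinary. A Frobenius eigenvalue $\alpha_z$ at an ordinary point generates a CM quadratic extension of $E$, and so does each positive power of $\alpha_z$.

\emph{Step 1: a point and a prime.} Fix $n$ such that $\Gamma_n$ meets $U$. Let $F$ be the compositum of the fields $E(\alpha_z)$ for $z\in R_C$, and let $l_0\neq p$ split completely in $F$. An $l_0$-adic companion is defined over $\QQ_{l_0}$, because it has a Frobenius element with distinct eigenvalues in that field. Its geometric monodromy is open in $\mathrm{SL}_2(\QQ_{l_0})$. By Chebotarev's theorem, infinitely many points have Frobenius polynomial irreducible over $\QQ_{l_0}$. So there is an ordinary $y\in C(k)$ with
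\[
b=(y,\Fr^n y)\in U\qquad\text{and}\qquad E(\alpha_y)\not\subset F.
\]

Some automorphism of $F(\alpha_y)$ is complex conjugation on $F$ and the identity on $E(\alpha_y)$. Hence there is a prime $\lambda\nmid p$ of $E$ that splits in $E(\alpha_y)$ and is inert in every $E(\alpha_z)$ with $z\in R_C$. We may also require that each such $\alpha_z$ generate the maximal order at $\lambda$. The companion $L_\lambda$ is defined over $E_\lambda$. Fix a stable lattice $\Lambda$ in it.

\emph{Step 2: a divisor class.} Let $e$ be the degree of $y$. Both $\Gamma_n$ and $\Gamma_{n+e}$ pass through $b$, so we may specialize $\xi_n$ and $\xi_{n+e}$ to $S_b$. The field $E$ acts on the kernel of $P(\theta)$ in $\NS(S_b)_\QQ$, with $a$ acting as $\theta$. The cycle map stays injective after extension of scalars to $\QQ_l$. So both classes have non-zero $\lambda$-component in $\Hom(L_{\lambda,y},L_{\lambda,\Fr^ny})$.

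Each component is invariant along its graph. It is therefore a scalar multiple of the canonical isomorphism between $L_\lambda$ and its Frobenius pullback. The two canonical isomorphisms at $b$ differ by the Frobenius $\Fr_y$. If $\varphi$ denotes the first, the components of $E\xi_n+E\xi_{n+e}$ are thus dense in $\varphi\cdot E_\lambda[\Fr_y]$. Since $E_\lambda[\Fr_y]\cong E_\lambda\times E_\lambda$, we can choose a class $\xi$ whose component $\psi_b$ is invertible and such that $\psi_b\Lambda_y$ is not homothetic to $\Lambda_{\Fr^ny}$.

\emph{Step 3: deforming it.} Decompose the crystalline class of $\xi$ by Proposition \ref{prop:surface}(1). A multiple of its $\sigma_i$-component is a homomorphism between two ordinary BT groups over $k$. In Serre--Tate coordinates, this homomorphism deforms on the locus given by one equation $q_1^r=q_2^s$. Since $U$ is a surface, the locus contains a non-constant arc $\operatorname{Spec}k[[t]]\to U$ through $b$. The other components of the class lie in unit-root $F$-isocrystals, which are constant on any arc. By Theorem \ref{thm:morrow}, a multiple of $\xi$ extends along the arc.

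We obtain an arc in the relative Picard scheme of $S/U$. Its Zariski closure does not dominate $U$, because no non-zero vector of $\Hom(\pr_1^*L_\lambda,\pr_2^*L_\lambda)$ has finite orbit under geometric monodromy. Take a curve in this closure that passes through the base point and is not contracted in $U$. Let $T$ be its smooth projective model, with its two maps $p_1,p_2$ to $C$.

The class on $T$ gives an isomorphism $\psi\colon p_1^*L_\lambda\to p_2^*L_\lambda$ extending $\psi_b$, defined over a finite field. By Lemma \ref{lem:large}, neither projection is constant. Passing to companions gives $p_1^*\calE_j\cong p_2^*\calE_j$ for all $j$. Lemma \ref{lem:iso}(1) and Fact \ref{fact:BT}(3) now give the required isomorphisms of BT groups, possibly after exchanging $p_1$ and $p_2$.

\emph{Step 4: it moves $R_C$.} Suppose that a point of $T$ maps to $(z,z')\in R_C\times R_C$. There $\psi$ intertwines powers of Frobenius. So it identifies the unramified quadratic fields $E_\lambda[\Fr_z]$ and $E_\lambda[\Fr_{z'}]$. Both $\psi\Lambda_z$ and $\Lambda_{z'}$ are stable under the ring of integers of this field, so they are homothetic. The relative position of the two lattices is constant on $T$, and this contradicts the choice of $\psi_b$.
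\end{proof}

\section{Removing Ramification}\label{sec:descent}

\begin{thm}\label{thm:descent}
Let $Y$ be $X$ or an axis, and suppose that $Y$ has a moving correspondence. Then there are a connected finite \'etale cover $\widetilde Y\to Y$ and a finite surjective map $f\colon\widetilde Y\to Z$ to a smooth projective variety over $k$, with the following properties.
\begin{enumerate}
\item The sheaf $\ad L$ descends to $Z$.
\item The tuple $(\calG_j)$ descends to a twisted family on $Z$.
\item The Kodaira--Spencer map of $(\calG_i)_{i\in I}$ on $Z$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a finite group.} Let $T$ be the correspondence and put $K=k(Y)$. Embed $k(T)$ in $\overline K$ over $p_1$. Let $\varphi_1,\dots,\varphi_m\colon K\to\overline K$ be the conjugates of $p_2^*$ under $\Aut(\overline K/K)$. Let $G\subset\Aut(\overline K/k)$ consist of the automorphisms that permute the $\varphi_s$. Then $G$ contains $\Aut(\overline K/K)$. The index is finite, because the stabilizer of $\varphi_1$ has finite index in $G$ and contains $\Aut(\overline K/k(T))$ with finite index.

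Let $\gamma\in G$. Over a finite extension of $K$, both $\calG_j^{(p^{a_j})}$ and $\gamma^*\calG_j^{(p^{a_j})}$ are isomorphic to $(\gamma\varphi_1)^*\calG_j$. After a further inseparable extension we get $\gamma^*\calG_j\cong\calG_j$. Complete at a general point. Versality shows that $\gamma K$ lies in the fraction field of a complete local ring of $Y$, so it is separable over $K$. Homomorphisms of BT groups descend along finite purely inseparable extensions, by rigidity. Hence all these isomorphisms exist over one $G$-stable finite Galois extension $K'/K$.

Let $Y'$ be the normalization of $Y$ in $K'$, and let $\overline G$ be the finite image of $G$ in $\Aut(K')$. On the normalized graph of $\gamma\in\overline G$, the two pullbacks of the ample bundle $\omega$ agree, by Fact \ref{fact:BT}(4). So both projections are finite and birational, and $\overline G$ acts regularly on $Y'$.

By Lemma \ref{lem:large}, the isomorphisms $\gamma^*\calG_j\cong\calG_j$ are unique up to scalars. The Frobenius of a finite field of definition multiplies each of them by a scalar, whose square is 1 by the condition on determinants. So they are defined over a finite field, and passing to companions gives $\gamma^*L\cong L$. Thus $\ad L$ and the $\ad\calE_j$ are canonically $\overline G$-equivariant.

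Descend $\ad L$ to a finite extension of $\QQ_l$ and choose an equivariant lattice. Enlarge $Y'$ so that the lattice is constant modulo $l^2$. Let $\Gamma\subset\overline G$ be the kernel of the action on this constant sheaf. An element fixing a point $y$ lies in $\Gamma$ if and only if it acts trivially on $\ad L_y$. Put
\[
Z=Y'/\Gamma,\qquad\widetilde Y=Y'/(\Gamma\cap\Gal(K'/K)).
\]
Then $\widetilde Y$ is the \'etale cover of $Y$ trivializing the lattice modulo $l^2$, and (1) holds.

For $y\in Y'$, let $N_y$ be the group of elements of $\overline G$ that fix $y$ and act by scalars on $\calG_{i,y}$ for all $i\in I$. Equivalently, they act trivially on $A_y$. We will prove that
\begin{equation}\label{eq:inv}
(\hO_{Y',y})^{N_y}=A_y
\end{equation}
and that $N_y$ is the stabilizer $\Gamma_y$.

\emph{Step 2: \eqref{eq:inv} holds outside codimension 2.} Let $y_0\in Y$ be the image of $y$. If $y_0$ is versal, then $N_y$ contains the stabilizer of $y$ in $\Gal(K'/K)$, and \eqref{eq:inv} follows.

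Suppose instead that $p_2(t)$ is versal for every $t\in p_1^{-1}(y_0)$. The map
\[
\hO_{Y,p_2(t)}=A_{p_2(t)}\longrightarrow\hO_{T,t}
\]
classifies Frobenius twists of the groups $p_1^*\calG_i$. So it factors through $A_y$. It is finite, and therefore $\hO_{Y',y}$ is finite over $A_y$. The extension of fraction fields is separable, by generic versality.

Let $\Omega\supset\overline K$ be an algebraic closure of $\Frac\hO_{Y',y}$. The factorization just found shows that every $\varphi_s(K)$ lies in $\Frac A_y$. An automorphism of $\Omega$ over $A_y$ thus preserves $\overline K$ and fixes each $\varphi_s$. So it defines an element of $G$, whose image lies in $N_y$. Galois theory and normality now give \eqref{eq:inv}.

The remaining points lie over $R_Y\cap p_1(p_2^{-1}R_Y)$. This set has codimension at least 2, because $T$ is moving.

\emph{Step 3: \eqref{eq:inv} holds everywhere.} Fix $y$. For $i\in I$, there is a unique action of $N_y$ on $\calG_i$ that is trivial on the fibre at $y$. Remove from $Y'$ the components of fixed loci of elements of $\overline G$ that miss $y$. At each remaining point $y_1$, Fact \ref{fact:BT}(4) shows that the stabilizer of $y_1$ in $N_y$ equals $N_{y_1}$ and acts trivially on $\calG_{i,y_1}$. The classifying map at $y_1$ then descends $\calG_i$ to the ring of invariants in $\hO_{Y',y_1}$. Descent of the vector bundles $\calO(\calG_i[p^n])$ can be checked on completions. Hence $\calG_i$ descends to $Y'/N_y$ near the image of $y$.

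By Step 2, the Kodaira--Spencer map on this quotient is an isomorphism in codimension 1. Put $B=(\hO_{Y',y})^{N_y}$, a normal complete local domain. We adapt the Taylor expansion argument of Zariski and Lipman. At each height one prime $\mathfrak q$ of $B$, the $du_i$ form a basis of the differentials, so the $u_i$ form a $p$-basis of $B_{\mathfrak q}$. There is thus a unique Taylor homomorphism $B_{\mathfrak q}\to B_{\mathfrak q}[[t_i:i\in I]]$ with $u_i\mapsto u_i+t_i$. By normality it carries $B$ into $B[[t_i]]$. Reducing the coefficients modulo the maximal ideal gives a surjection $B\to k[[t_i]]$ with $u_i\mapsto t_i$. The two domains have equal dimension, so $B=A_y$.

\emph{Step 4: comparing the actions on stalks.} Let $N$ be a normal subgroup of the stabilizer of $y$ in $\overline G$. Suppose that $Y'/N$ is smooth at the image of $y$, and that $N$ acts trivially on $\ad L_y$ and on all $\ad\calE_{j,y}$. We claim that an element $\gamma$ fixing $y$ is trivial on one of these stalks if and only if it is trivial on all of them.

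Choose a finite field over which all the data are defined, with Frobenius $\Fr$, and fix $n\geq1$. Then $\gamma\Fr^n$ is the Frobenius of a twisted form of $Y'/N$, on which the image of $y$ is a smooth rational point. Choose a curve on this form that passes through the point and is smooth there. Normalize its preimage in $Y'$, and choose a point $w$ above $y$. The group $N$ permutes such points transitively, so $\nu\gamma\Fr^n$ fixes $w$ for some $\nu\in N$.

This makes the component of $w$ a curve over a finite field, to which $\ad L$ and $\ad\calE_j$ descend. They become irreducible companions after a constant extension, so they are companions up to a constant character. Both are self-dual of rank 3 with trivial determinant, so that character is trivial. Evaluating at $w$ shows that the traces of $\gamma\Fr^n$ on $\ad L_y$ and $\ad\calE_{j,y}$ correspond. As this holds for all $n\geq1$, it holds for $n=0$. An element of finite order is trivial if and only if its trace is 3. This proves the claim.

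\emph{Step 5: conclusion.} By \eqref{eq:inv} and purity of the branch locus, $N_y$ is generated by elements that fix pointwise a divisor through $y$. Such an element acts by scalars on $\calG_i$, for $i\in I$, along the whole divisor. Apply Step 4 with $N=1$ at a point of the divisor where $Y'$ is smooth, and move back to $y$ along the divisor. We find that $N_y$ acts trivially on $\ad L_y$ and on all $\ad\calE_{j,y}$. In particular $N_y\subset\Gamma_y$. We may now apply Step 4 with $N=N_y$, which gives $\Gamma_y\subset N_y$.

So the complete local rings of $Z$ are the $A_y$, and $Z$ is smooth. Since $\Gamma_y$ acts by scalars on every $\calG_{j,y}$, the argument of Step 3 descends every $\calG_j$ to the \'etale neighbourhoods of $Z$ given by the quotients $Y'/\Gamma_y$. The isomorphisms $\gamma^*\calG_j\cong\calG_j$ for $\gamma\in\Gamma$ respect the normalized actions of the stabilizers. They therefore glue these descents to a twisted family. This proves (2) and (3).
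\end{proof}

\section{Partial Frobenius Correspondences}\label{sec:partial}

Fix a crossing point $x$, and let $C_1,\dots,C_d$ be the axes through it. We have
\[
\hO_{X,x}=A_x=k[[u_1,\dots,u_d]],
\]
where $u_j$ is a deformation parameter of $\calG_{j,x}$ and a local equation of $D_j$.

Proposition \ref{prop:hecke} and Theorem \ref{thm:descent} give \'etale covers $\widetilde C_i\to C_i$ and finite maps $\widetilde C_i\to Z_i$. Choose $x_i\in\widetilde C_i$ above $x$. Let $\fX_i$ be the \'etale cover of the formal completion of $X$ along $C_i$ that extends $\widetilde C_i$. For an effective Cartier divisor $H$ on $\fX_i$ missing $x_i$, expansion at $x_i$ gives a map
\[
B_i(H)=\bigcup_{m\geq0}H^0(\fX_i,\calO(mH))\longrightarrow A_x.
\]
We say that $s\in A_x$ \emph{continues along $C_i$} if it is integral over the image of some $B_i(H)$.

The next lemma is a variant of the finiteness theorems for formal functions of Hironaka--Matsumura and Hartshorne \cite{HM,Har}. Each axis has numerically trivial normal bundle, so the positivity has to come from the single point where they meet.

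\begin{lem}\label{lem:G2}
The elements of $A_x$ that continue along all $d$ axes generate a field of transcendence degree at most $d$ over $k$.
\end{lem}

\begin{proof}
Take finitely many such elements, and let $V_n$ be the span of their monomials of degree at most $n$. We show that every non-zero $s\in V_n$ has order $O(n)$ at $x$. Then $\dim V_n=O(n^d)$, which proves the lemma.

Fix $i$, and fix one $H$ that works for all the chosen elements. They generate a finite module over $B_i(H)$. On a fixed generating set, $s$ acts by a matrix whose entries have poles of order $O(n)$ along $H$. The characteristic polynomial of this matrix kills $s$. Its lowest coefficient with non-zero expansion is a section
\[
b\in H^0(\fX_i,\calO(mH)),\qquad m=O(n),
\]
whose expansion is divisible by $s$.

For weights $w=(w_1,\dots,w_d)$ with $w_j\geq0$, let $v_w$ be the monomial valuation on $A_x$ with $v_w(u_j)=w_j$. Suppose that $w_i=0$ and that the other weights are positive. Filter $\calO_{\fX_i}$ by the weighted order in local equations of the $D_j$ with $j\neq i$. The graded pieces are sums of line bundles $\calO(-\sum_{j\neq i}m_jD_j)$ on $\widetilde C_i$, all of degree zero. So the components of the leading term of $b$ are sections of line bundles of degree $O(n)$. Those that are non-zero vanish to order $O(n)$ at $x_i$.

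The leading term of $s$ divides that of $b$. It therefore contains a monomial whose exponent of $u_i$ is at most $cn$, for a constant $c$ independent of $s$, $n$ and $w$. Writing $e_i$ for the $i$-th basis vector, we obtain
\[
v_{w+e_i}(s)\leq v_w(s)+cn.
\]
By continuity this holds for all $w\geq0$ with $w_i=0$. Starting from $w=0$ and adding $e_1,\dots,e_d$ in turn gives $v_{(1,\dots,1)}(s)\leq dcn$.
\end{proof}

Enlarge $\Fq$ so that $x$, the covers $\widetilde C_i$ and the points $x_i$ are defined over it. Every embedding of $E$ is isoclinic at $x$, so the ratio of the two Frobenius eigenvalues there is a root of unity, by Kronecker's theorem. After a further enlargement, the $q$-Frobenius of each $\calG_{j,x}$ is a scalar. Choose the $u_j$ over $\Fq$.

\begin{thm}\label{thm:partial}
For any powers $Q_1,\dots,Q_d$ of $q$, there is a normal variety $T/k$ with finite surjective maps $p_1,p_2\colon T\to X$ such that $p_2^*\calG_j\cong p_1^*\calG_j^{(Q_j)}$ for all $j$.
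\end{thm}

\begin{proof}
Let $\Phi$ be the endomorphism of $\operatorname{Spf}A_x$ over $k$ given by $u_j\mapsto u_j^{Q_j}$. It satisfies $\Phi^*\calG_j\cong\calG_j^{(Q_j)}$. Choose an ample effective divisor $H$ on $X$ that misses all crossing points, and let $h$ be a regular function on $X\setminus H$. Clearly $h$ continues along each axis. We claim that $\Phi^*h$ does too.

Fix $i$. We first thicken $Z_i$ to a formal scheme. Let $\operatorname{Spec}B$ be a small affine \'etale open of $Z_i$ on which the twisted family is an actual family. By Fact \ref{fact:BT}(1), it deforms to $B[[t_j:j\neq i]]$ so that the Kodaira--Spencer map of all $d$ groups is an isomorphism. By Lemma \ref{lem:universal}, these pieces glue to a formal scheme $\fM$ with reduced scheme $Z_i$. The same lemma extends $\widetilde C_i\to Z_i$ to a map
\[
f\colon\fX_i\to\fM
\]
classifying $(\calG_j)$. On both sides, the reduced curve is cut out by the Hasse invariants with $j\neq i$. So $f$ is adic and finite. It is flat, as both sides are regular of dimension $d$.

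Next, compose $\widetilde C_i\to Z_i$ with the $Q_i$-Frobenius of $\widetilde C_i$. The pulled-back family is $(\calG_j^{(Q_i)})_j$. Fact \ref{fact:BT}(3) identifies it with $(\calG_j^{(Q_j)})_j$ on $\widetilde C_i$. So we obtain a second map
\[
f'\colon\fX_i\to\fM,
\]
classifying $(\calG_j^{(Q_j)})_j$. At $x_i$ the identifications just used are scalars, by our choice of $q$. Therefore $f'=f\circ\Phi$ on $\operatorname{Spf}A_x$.

The characteristic polynomial of $h$ for the finite flat map $f$ has coefficients with poles along the norm of $H$. This norm misses $f(x_i)=f'(x_i)$, because all points in the fibre of $f$ there lie over crossing points. Apply $\Phi^*$ to the equation satisfied by $h$. We see that $\Phi^*h$ is a root of the pullback of this monic polynomial by $f'$. This proves the claim.

By Lemma \ref{lem:G2}, the field $K=k(X)\cdot\Phi^*k(X)$ is finite over both $k(X)$ and $\Phi^*k(X)$. Since $\Frac A_x$ is separable over $k(X)$, so is $K$, and $\Frac A_x$ is separable over $K$. The groups $p_2^*\calG_j$ and $p_1^*\calG_j^{(Q_j)}$ over $K$ become isomorphic over $\Frac A_x$. The Kummer class of $\calG_j$ is non-zero by generic versality, and the Frobenius twist multiplies it by $Q_j$. So Lemma \ref{lem:iso}(2) makes the two groups isomorphic over a finite extension of $K$.

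Let $T$ be the normalization, in a common such extension, of the Zariski closure of the graph of $\Phi$ in $X\times X$. The isomorphisms extend to $T$, and so $p_2^*\omega_j=Q_j\,p_1^*\omega_j$. The $\omega_j$ are nef with ample sum. Hence a curve contracted by one projection is contracted by the other. As $T$ is finite over $X\times X$, both projections are finite.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{prop}\label{prop:moving}
The variety $X$ has a moving correspondence.
\end{prop}

\begin{proof}
Take $T$ as in Theorem \ref{thm:partial}. Suppose that a prime divisor of $T$ maps onto components $R$ and $R'$ of $R_X$ under $p_1$ and $p_2$. The projection formula gives a constant $c>0$ with
\[
n_i(R')=c\,Q_i^{-1}n_i(R)\qquad\text{for all }i.
\]
By Lemma \ref{lem:two}, the pair $(R,R')$ then determines some ratio $Q_i/Q_j$ with $i\neq j$. There are finitely many pairs, so we can choose the $Q_i$ to avoid all these ratios.
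\end{proof}

\begin{thm}\label{thm:main}
Let $X/\Fq$ be smooth and projective of dimension at least 2, and let $L$ be transversal.
\begin{enumerate}
\item There are a dense open $U\subset X$, an abelian scheme $\pi\colon A\to U$ and an integer $m\geq1$ such that
\[
R^1\pi_*\Qlbar\cong\bigoplus_{\sigma\colon E\to\Qlbar}(L^\sigma|_U)^{m},
\]
where the $L^\sigma$ are the $l$-adic companions of $L$. That is, Conjecture \ref{conj:R2} holds for $L$.
\item A finite \'etale cover $\widetilde X$ of $X_k$ has a finite surjective map to a smooth projective variety $Z$ that lifts to $W(k)$, and $\ad L$ descends to $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: lifting $Z$.} Proposition \ref{prop:moving} and Theorem \ref{thm:descent} give $\widetilde X\to Z$. We lift $Z$ as Xia does for curves \cite{Xia}. \'Etale locally, $Z$ and its family lift to $W_n(k)$. By Lemma \ref{lem:universal}, any two such lifts are uniquely isomorphic, so they glue to a formal lift of $Z$.

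By the Kodaira--Spencer isomorphism, the canonical bundle of $Z$ pulls back to a bundle numerically equivalent to $2\omega$. It is therefore ample, and it lifts. Grothendieck's existence theorem gives a smooth projective lift $\mathcal Z/W(k)$. This proves (2).

\emph{Step 2: an abelian scheme in characteristic $0$.} Put $K_0=\Frac W(k)$, and identify both $\overline K_0$ and $\Qlbar$ with $\CC$. The sheaf $\ad L$ extends to $\mathcal Z$, and gives a Zariski dense $\mathrm{PGL}_2$-local system on $\mathcal Z_\CC$. Its monodromy is infinite on every complete curve. Indeed, a curve with finite monodromy would specialize to one in $Z$, contradicting Lemma \ref{lem:large}.

On a suitable smooth projective alteration $Z'$ of $\mathcal Z_\CC$, the obstruction in $H^2(-,\mu_2)$ vanishes, and the local system lifts to an $\mathrm{SL}_2$-local system $V$. Since $d\geq2$, the previous paragraph shows that $V$ does not projectively factor through an orbicurve. So Theorem \ref{thm:CS} applies. Each conjugate of $V$ is either unitary or has two adjacent Hodge types. The trace field $F$ is thus totally real, and the monodromy preserves an order in a quaternion algebra over $F$.

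Choose a CM quadratic extension $F'/F$ that splits this algebra and in which no place above $p$ splits. Then $V$ is defined over $F'$. We use the construction of \cite{CS}. Give the non-unitary conjugates the types $(1,0)$ and $(0,1)$. At a real place where $V$ is unitary, give the summands for the two embeddings of $F'$ the pure types $(1,0)$ and $(0,1)$ respectively. This is a polarizable variation of weight one with a stable lattice. It comes from an abelian scheme $A'/Z'$ with an action of $F'$ up to isogeny. Its first cohomology has rank 2 over $F'$, and $V$ is one of the eigenspaces.

\emph{Step 3: reduction modulo $p$.} The generic fibre of $A'$, with its endomorphisms, is defined over a finite extension $M$ of the function field of $\mathcal Z_{K_0}$. Choose a discrete valuation of $M$ above the generic point of $Z$, and enlarge $M$ so that the reduction is semistable. Let $B$ be the abelian part of the reduction. It is defined over a finite extension $\kappa$ of $k(Z)$, and $F'$ acts on it up to isogeny.

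Let $\Delta$ be the subgroup of the decomposition group that fixes $\overline K_0$. Its image in the absolute Galois group of $k(Z)$ is open. So $V|_\Delta$ is irreducible with infinite image. The group $H^1(A',\Qlbar)$ has an $F'$-stable filtration whose middle quotient is $H^1(B,\Qlbar)$, and $\Delta$ acts on the two outer quotients through finite groups \cite[Expos\'e IX]{SGA7}. Hence $V$ is an eigenspace of $H^1(B,\Qlbar)$, which has rank 2 over $F'$.

After enlarging $\kappa$, we may assume that it contains $k(\widetilde X)$ and that $V\cong L$ over $\kappa$. Descend $B$ and its endomorphisms to a finite extension of $\Fq(X)$. The eigenspace becomes $L\otimes\chi$, where $\chi$ is a character of the Galois group of the constant field.

At a closed point with residue field of size $q_y$, the determinant $q_y\chi(\Fr_y)^2$ is a Weil number of weight 2 in $F'$. Complex conjugation fixes every place of $F'$ above $p$. So $\chi(\Fr_y)^2$ has absolute value 1 at all places, and is a root of unity. Thus $\chi$ has finite order, and a constant extension makes it trivial.

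\emph{Step 4: descent to $X$.} We have found $L$ in the cohomology of an abelian variety over a finite extension of the function field of the original $X/\Fq$. A Frobenius twist makes this extension separable. Weil restriction then gives an abelian variety over the function field itself whose cohomology contains $L$. Let $A$ be a simple factor with the same property.

By the theorems of Zarhin and Mori \cite[XII.2.5]{MB}, $H^1(A,\Qlbar)$ is semisimple, with commutant $\End(A)\otimes\Qlbar$. Its irreducible constituents are therefore indexed by the embeddings of the centre of $\End(A)\otimes\QQ$, and they all have the same multiplicity. Their Frobenius polynomials are the conjugates of polynomials over that centre, so they are exactly the companions of $L$. Spreading $A$ out proves (1).
\end{proof}

\begin{example}\label{ex:nonlift}
Let $E$ be totally real of degree $d\geq2$, with $p$ totally split in $E$. Take a totally indefinite quaternion division algebra over $E$ that is split above $p$. Let $M$ be a connected component of the good reduction of its PEL Shimura variety, at a fine level prime to $p$. A rank 2 summand of the cohomology of the universal abelian scheme is transversal.

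Van Dobben de Bruyn \cite{vDdB} constructed a smooth projective surface $N/k$ that is not rationally dominated by any smooth proper variety lifting to characteristic $0$. Let $X\subset M\times N$ be the intersection of two general, sufficiently ample hypersurfaces. By Bertini's theorem, $X$ is smooth, finite over $M$, and transversal to the preimages of all intersections of Hasse divisors. So the pulled-back local system is transversal on $X$. Since $d\geq2$, the projection $X\to N$ is surjective. Hence no smooth proper variety dominating $X$ lifts to characteristic $0$.

Theorem \ref{thm:main} recovers the abelian scheme on such an $X$, up to isogeny and multiplicity, from the local system alone.
\end{example}

\begin{thebibliography}{vDdB}

\bibitem[Abe]{Abe} T. Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. 31 (2018).

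\bibitem[CS]{CS} K. Corlette and C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. 144 (2008).

\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[dJ95]{dJ95} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).

\bibitem[dJ98]{dJ98} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).

\bibitem[Dr77]{Dr77} V. G. Drinfeld, \emph{Elliptic modules II}, Math. USSR Sb. 31 (1977).

\bibitem[Dr88]{Dr88} V. G. Drinfeld, \emph{The proof of Petersson's conjecture for $GL(2)$ over a global field of characteristic $p$}, Funct. Anal. Appl. 22 (1988).

\bibitem[Dr89]{Dr89} V. G. Drinfeld, \emph{Cohomology of compactified manifolds of modules of $F$-sheaves of rank 2}, J. Soviet Math. 46 (1989).

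\bibitem[Har]{Har} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, 1970.

\bibitem[HM]{HM} H. Hironaka and H. Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan 20 (1968).

\bibitem[Ill]{Ill} L. Illusie, \emph{D\'eformations de groupes de Barsotti--Tate}, Ast\'erisque 127 (1985).

\bibitem[KM]{KM} N. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem[Ked]{Ked} K. Kedlaya, \emph{\'Etale and crystalline companions II}, arXiv:2008.13053.

\bibitem[Kri]{Kri} R. Krishnamoorthy, \emph{Rank 2 local systems, Barsotti--Tate groups, and Shimura curves}, arXiv:1711.04797.

\bibitem[KP1]{KP1} R. Krishnamoorthy and A. P\'al, \emph{Rank 2 local systems and abelian varieties}, arXiv:1809.02106.

\bibitem[KP2]{KP2} R. Krishnamoorthy and A. P\'al, \emph{Rank 2 local systems and abelian varieties II}, arXiv:2003.07831.

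\bibitem[Laf02]{Laf02} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[Laf18]{Laf18} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).

\bibitem[LZ]{LZ} V. Lafforgue and X. Zhu, \emph{D\'ecomposition au-dessus des param\`etres de Langlands elliptiques}, arXiv:1811.07976.

\bibitem[Laz]{Laz} C. Lazda, \emph{Incarnations of Berthelot's conjecture}, J. Number Theory 166 (2016).

\bibitem[LP]{LP} C. Lazda and A. P\'al, \emph{Cycle classes in overconvergent rigid cohomology and a semistable Lefschetz $(1,1)$ theorem}, arXiv:1701.05017.

\bibitem[Moc]{Moc} S. Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. RIMS 32 (1996).

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[Mor]{Mor} M. Morrow, \emph{A variational Tate conjecture in crystalline cohomology}, arXiv:1408.6783.

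\bibitem[SGA7]{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, 1972.

\bibitem[vDdB]{vDdB} R. van Dobben de Bruyn, \emph{A variety that cannot be dominated by one that lifts}, arXiv:1902.07885.

\bibitem[Xia]{Xia} J. Xia, \emph{On the deformation of a Barsotti--Tate group over a curve}, arXiv:1303.2954.

\bibitem[Xue1]{Xue1} C. Xue, \emph{Finiteness properties of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Xue2]{Xue2} C. Xue, \emph{Smoothness of cohomology sheaves of stacks of shtukas}, arXiv:2012.12833.

\bibitem[YZ]{YZ} Z. Yun and W. Zhang, \emph{Shtukas and the Taylor expansion of $L$-functions}, Ann. of Math. 186 (2017).

\end{thebibliography}

\end{document}
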